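# Clock spacing for Jacobi matrices: necessary and sufficient conditions, and arbitrary blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichinger, Lukić and Young proved two-sided clock spacing under a pointwise reflectionless condition. We show, with no a priori assumption, that two-sided clock spacing holds at a point if and only if the reflection coefficient tends to zero nontangentially there. The main step is a converse of the Freud–Levin theorem: clock spacing of the zeros of orthogonal polynomials implies sine-kernel universality. We also settle their open problem on blocks that escape to infinity. With their scale, the answer is negative, even on a set of positive measure, but positive in measure. With an intrinsic scale, clock spacing holds for all growing blocks at almost every point of the absolutely continuous spectrum.

## 1. Introduction

Let $(Jf)_n=a_{n-1}f_{n-1}+b_nf_n+a_nf_{n+1}$, with $a_n>0$ and $b_n\in\mathbb R$, be limit point at $\pm\infty$. Let $m_\pm$ be the Weyl functions of its restrictions to $\{n\ge1\}$ and $\{n\le0\}$. Let $\mu$ be the spectral measure of $m_+$, and put $\Sigma=\{\xi\in\mathbb R: m_+(\xi+i0)\in\mathbb C_+\}$.

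The *block* $B=[k,n]$ consists of the sites $k+1,\dots,n$. Given $\xi\in\mathbb R$, label the eigenvalues of the truncation $J_B$ as $\dots<\xi^B_0<\xi\le\xi^B_1<\cdots$. Put $K_B(z,w)=\sum_{j=k+1}^nf_j(z)\overline{f_j(w)}$, where $Jf=zf$, $f_k=0$, $f_{k+1}=1$.

A sequence of blocks $B_l=[k_l,n_l]$ is *clock* at $\xi$, at scale $\tau_l\to\infty$, if
$$\tau_l\,(\xi^{B_l}_{j+1}-\xi^{B_l}_j)\to1\qquad\text{for all }j\in\mathbb Z.\tag{1}$$
It is *universal* at that scale if, locally uniformly on $\mathbb C^2$,
$$\frac{K_{B_l}(\xi+z/\tau_l,\ \xi+w/\tau_l)}{K_{B_l}(\xi,\xi)}\to\frac{\sin\pi(z-\bar w)}{\pi(z-\bar w)}.\tag{2}$$
If no scale is named, we mean "at some scale". The Freud–Levin theorem says that (2) implies (1); see [ELW, Theorem 10.1]. We call the sequence *anchored* if $\sup k_l<\infty$, $\inf n_l>-\infty$ and $n_l-k_l\to\infty$.

### Previously known results

**One movable endpoint.** Eichinger, Lukić and Simanek [ELS] proved that the blocks $[0,n]$ are universal at every $\xi\in\Sigma$. Eichinger, Lukić and Woracek [ELW, Theorem 1.2] characterized the points at which Lebesgue measure is the unique tangent measure of $\mu$. These are the points where (2) holds at a scale that is a regularly varying function of $K_{[0,n]}(\xi,\xi)$, and where also $K_{[0,n+1]}(\xi,\xi)/K_{[0,n]}(\xi,\xi)\to1$. Levin and Lubinsky [LL] related universality to the spacing of zeros of reproducing kernels, under a priori hypotheses on $\mu$.

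**Two movable endpoints.** For $\xi\in\Sigma$, let $J\psi=\xi\psi$ with $-\psi_1/(a_0\psi_0)=m_+(\xi+i0)$. With $W$ the Wronskian, put
$$c_{[k,n]}=\frac1{\pi|W(\bar\psi,\psi)|}\sum_{j=k+1}^n|\psi_j|^2 .$$
Eichinger, Lukić and Young [ELY, Theorems 1.2 and 1.3] proved the following.

* Every anchored sequence is clock at scale $c_{B_l}$, provided that
$$m_+(\xi+i0)=1\big/\big(a_0^2\,\overline{m_-(\xi+i0)}\big)\in\mathbb C_+.\tag{3}$$
* If $\xi\in\Sigma$, $k_l\ge0$ and $n_l\to\infty$, then $B_l$ is clock at scale $c_{B_l}$, provided that
$$\limsup c_{[0,k_l]}/c_{[0,n_l]}<1.\tag{4}$$

They asked whether (4) can be replaced by $c_{B_l}\to\infty$. As usual, $J$ is called *reflectionless on* $E$ if (3) holds a.e. on $E$.

### New results

Let $\varrho(v,w)=|v-w|/|v-\bar w|$ be the pseudohyperbolic distance on $\mathbb C_+$. Define the modulus of the reflection coefficient,
$$R(z)=\left|\frac{a_0^2m_+(z)\overline{m_-(z)}-1}{a_0^2m_+(z)m_-(z)-1}\right|,$$
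and the *intrinsic scale* of a block,
$$d_{[k,n]}(\xi)=\frac1\pi\Big(\sum_{k<r<s\le n}P_{rs}(\xi)^2\Big)^{1/2},\qquad P_{rs}(z)=\frac{\det(z-J_{[r,s-1]})}{a_r\cdots a_{s-1}}.$$
An empty determinant equals $1$. The number $d_B$ depends only on $J_B$ and $\xi$. If $\sup a_j<\infty$, then $n_l-k_l\to\infty$ implies $d_{B_l}\to\infty$, by (7) below.

**Theorem A.** For any $\xi\in\mathbb R$ the following are equivalent.

(a) Every anchored sequence is clock at $\xi$.

(b) Every anchored sequence is universal at $\xi$.

(c) $R(z)\to0$ as $z\to\xi$ nontangentially.

In this case one can take $\tau_l=d_{B_l}$.

Condition (c) is strictly weaker than (3); see Section 5. Its necessity rests on the next theorem, which applies to every determinate measure $\mu$. Call a Herglotz function $m$ *flat at $\xi$* if $\varrho(m(\xi+yz),m(\xi+iy))\to0$ as $y\downarrow0$, locally uniformly in $z\in\mathbb C_+$.

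**Theorem B.** For any $\xi\in\mathbb R$ the following are equivalent.

(a) The sequence $[0,n]$ is clock at $\xi$.

(b) The sequence $[0,n]$ is universal at $\xi$.

(c) $\xi\in\operatorname{supp}\mu$, and $\mu(\xi+yU)/\mu((\xi-y,\xi+y))\to|U|/2$ as $y\downarrow0$, for every bounded interval $U$.

(d) $m_+$ is flat at $\xi$.

In this case one can take $\tau_n=d_{[0,n]}$.

The new content is that (a) implies the other conditions. In particular, (b) implies (c) without the two side conditions of [ELW].

Let $\omega_z$ be harmonic measure in $\mathbb C_+$. Using boundary values, set
$$\mathcal E(z)=\int R(x)^2\,d\omega_z(x),\qquad \mathcal E_+(z)=\inf_{\zeta\in\mathbb C_+}\int\varrho(m_+(x),\zeta)^2\,d\omega_z(x).$$

**Theorem C.** For all $\varepsilon,M>0$ there is $\delta>0$ with the following property. Let $J$, $\xi$ and $B=[k,n]$ with $n-k\ge2$ be arbitrary, and put $z_B=\xi+i/d_B$. Suppose that $\mathcal E(z_B)<\delta$, or that $k\ge0$ and $\mathcal E_+(z_B)<\delta$. Then, with $\tau=d_B$, the errors in (1) and (2) are less than $\varepsilon$ for $|j|,|z|,|w|\le M$.

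Consequently, every sequence with $d_{B_l}\to\infty$ is clock and universal at $\xi$, at scale $d_{B_l}$, in each of these cases.

(i) $k_l\ge0$, and $\xi$ is a Lebesgue point of $\mu$ with $\mu'(\xi)>0$. This covers a.e. $\xi\in\Sigma$.

(ii) $J$ is reflectionless on $E$, and $\xi$ is a density point of $E$. Here the blocks may lie anywhere in $\mathbb Z$.

The last theorem answers the question of [ELY] for their scale.

**Theorem D.**

(a) *Condition (4) is sharp.* Let $k_l\ge0$, $n_l-k_l\to\infty$ and $\limsup k_l/n_l=1$. There is a $J$ with $b\equiv0$ and $a-1\in\bigcap_{p>1}\ell^p$ such that, at $\xi=0$, condition (3) holds, $c_{[0,n]}\sim n/2\pi$ and $c_{B_l}\to\infty$, but $B_l$ is not clock at any scale.

(b) *Failure on a set of positive measure.* There are a bounded $J$ with $a\equiv1$, a set $E\subset\Sigma$ with $|E|>0$, and blocks with $k_l\ge0$ and $n_l-k_l\to\infty$, such that for all $\xi\in E$,
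$$c_{B_l}\to\infty\qquad\text{and}\qquad\limsup c_{B_l}(\xi_1^{B_l}-\xi_0^{B_l})=\infty.$$

(c) *Convergence in measure.* Let $J$ be arbitrary, let $E\subset\Sigma$ have finite measure, and let $k_l\ge0$ and $c_{B_l}(\xi)\to\infty$ on $E$. Then $c_{B_l}(\xi^{B_l}_{j+1}-\xi^{B_l}_j)\to1$ in measure on $E$, for every $j$.

The method of rescaling canonical systems comes from [ELS]. The shift invariance of reflection coefficients is used as in Remling [R2]. For the Szegő class on the circle, a bound analogous to Lemma 3 is due to Bessonov and Denisov [BD]. Gram determinants like the one defining $d_B$ are familiar from subordinacy theory [KKL]. Standard facts from function theory are in [Ga].

## 2. Canonical systems

Let $\Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. A *Hamiltonian* is a measurable real $2\times2$ matrix function $H\ge0$ with $\operatorname{tr}H=1$. Its canonical system is $Y'=z\Omega HY$. Solutions satisfy
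$$\big(\operatorname{Im}(Y_1\overline{Y_2})\big)'=-\operatorname{Im}z\;Y^*HY.\tag{5}$$
For real $z=x$ and real $Y=|Y|(\cos\varphi,\sin\varphi)^T$, the continuous function $\varphi$ is the Prüfer angle.

Write $H_l\rightharpoonup H$ if $\int_s^tH_l\to\int_s^tH$ for all $s,t$. Let $\mathcal N$ be the compact space consisting of the Herglotz functions $\mathbb C_+\to\mathbb C_+$ and the constants in $\mathbb R\cup\{\infty\}$. We use three classical facts [dB], [R1, Chapters 4 and 5].

**(F1)** Every sequence of Hamiltonians has a convergent subsequence. If $H_l\rightharpoonup H$ and the initial values converge, then the solutions converge locally uniformly in $(t,z)$.

**(F2)** (de Branges.) For $H$ on $[0,\infty)$ put $q^+=Y_1(0)/Y_2(0)$, where $Y\neq0$ is the solution with $\int Y^*HY<\infty$. The map $H\mapsto q^+$ is a homeomorphism onto $\mathcal N$. The same holds on $(-\infty,0]$ with $q^-=-Y_1(0)/Y_2(0)$. In both cases $H\equiv I/2$ corresponds to the constant $i$.

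**(F3)** (Krein–de Branges formula, with Levinson's theorem.) The eigenvalues of the system on $[0,t]$ have density $\pi^{-1}\int_0^t\sqrt{\det H}$ on each half-axis. Equivalently, for any choice of initial angles,
$$\varphi(t,x)-\varphi(0,x)=x\int_0^t\sqrt{\det H}+o(|x|),\qquad|x|\to\infty.$$

### Frames

A *frame* at $\xi$ is an $\mathbb R^2$-valued solution of $Ju=\xi u$ with $a_j\det(u_j,u_{j+1})=1$. Frames differ by the action of $SL(2,\mathbb R)$. Put $G_{[k,n]}=\sum_{j=k+1}^nu_ju_j^T$. Since $\det(u_r,u_s)=P_{rs}(\xi)$, the Cauchy–Binet formula gives
$$\det G_B=\pi^2d_B^2.\tag{6}$$
Superadditivity of $\sqrt{\det}$, applied to pairs of neighbouring sites, gives
$$2\pi d_{[k,n]}\ge\sum_{j=k+1}^{n-1}a_j^{-1}.\tag{7}$$
The limit point condition says that $\sum|u_j|^2=\infty$ at both ends. Since also $G_{[k,k+2]}>0$, we have $d_{B_l}\to\infty$ for every anchored sequence.

For a solution of $Jf=\lambda f$, put $Y^{(j)}=a_j\Omega(f_{j+1}u_j-f_ju_{j+1})$. The recursion gives
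$$Y^{(j)}-Y^{(j-1)}=(\lambda-\xi)f_j\,\Omega u_j,\qquad u_j^TY^{(j-1)}=u_j^TY^{(j)}=f_j.\tag{8}$$

The *rescaled Hamiltonian at scale $\tau$, based at $k$*, is defined by
$$t_k=0,\qquad t_j-t_{j-1}=|u_j|^2/\tau,\qquad H=u_ju_j^T/|u_j|^2\ \text{ on }(t_{j-1},t_j).$$
By (8), for $\lambda=\xi+z/\tau$ the piecewise linear function with $Y(t_j)=Y^{(j)}$ solves $Y'=z\Omega HY$. A block $[r,s]$ *occupies* the interval $[t_r,t_s]$, and $\int_{t_r}^{t_s}H=G_{[r,s]}/\tau$.

Each site has a constant Hamiltonian of rank one. Hence, if rescaled Hamiltonians converge to $I/2$, then the site intervals meeting a given compact set have lengths tending to $0$.

Let $q_k^\pm(\lambda)=\pm Y^{(k)}_1/Y^{(k)}_2$, computed for the solution that is $\ell^2$ at $\pm\infty$. The Weyl functions of the rescaled Hamiltonian based at $k$ are $q_k^\pm(\xi+z/\tau)$. A change of frame applies one and the same element of $SL(2,\mathbb R)$ to $q_k^+$ and to $-\overline{q_k^-}$, and every element occurs.

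In one particular frame, $Y^{(k)}=(-f_{k+1},a_kf_k)^T$. For $k=0$ this frame gives $q_0^+=m_+$ and $q_0^-=-1/(a_0^2m_-)$. Therefore, in every frame,
$$R=\varrho\big(q_0^+,-\overline{q_0^-}\big).\tag{9}$$

**Lemma 1.** Let $H_l$ be rescaled Hamiltonians at scales $\tau_l$, where $J$, $\xi$, the frame and the base may depend on $l$. Suppose that $H_l\rightharpoonup I/2$ on $U=\mathbb R$ or on $U=[0,\infty)$. Let $B_l$ occupy intervals $[\alpha_l,\beta_l]\subset U$ at bounded distance from $0$. If $\tau_l=d_{B_l}$, or if $\beta_l-\alpha_l=2\pi$, then (1) and (2) hold.

*Proof.* If $\tau_l=d_{B_l}$, then $\det\int_{\alpha_l}^{\beta_l}H_l=\pi^2$. Now $\det\int_s^tH_l$ is monotone in the interval and tends to $(t-s)^2/4$ locally uniformly. So $\beta_l-\alpha_l\to2\pi$ in both cases.

It suffices to argue along subsequences. Normalize the solution with $f_{k_l}=0$ so that $Y(\alpha_l)$ is a real unit vector independent of $z$. We may assume $\alpha_l\to\alpha$ and $Y(\alpha_l)\to v$. Then $Y(t,z)\to e^{(t-\alpha)z\Omega/2}v$ by (F1). Up to a constant factor, the numerator in (2) equals
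$$\int_{\alpha_l}^{\beta_l}Y(t,w)^*H_lY(t,z)\,dt\ \to\ \frac12\int_0^{2\pi}\cos\frac{t(z-\bar w)}2\,dt=\frac{\sin\pi(z-\bar w)}{z-\bar w}.$$
This gives (2).

By (8), the rescaled eigenvalues are the zeros of $u_{n_l+1}^TY(\beta_l,z)/|u_{n_l+1}|$. Along a subsequence this function tends to $\cos(\pi z+\gamma)$ with $\gamma$ real. Hurwitz's theorem gives (1). ∎

**Lemma 2.** Suppose the numbers $\sigma_l(\xi_j^{B_l}-\xi)$ are the zeros, all simple, of polynomials that converge locally uniformly to
$$D(z)=v^Te^{2\pi z\Omega}\begin{pmatrix}1&0\\0&\kappa\end{pmatrix}e^{\pi z\Omega}v',$$
where $v,v'\in\mathbb R^2\setminus\{0\}$, $\kappa\ge0$ and $\kappa\ne1$. Then $B_l$ is not clock at any scale.

*Proof.* The function $D$ is a nonzero multiple of $(1+\kappa)\cos(3\pi z+\gamma)+(1-\kappa)\cos(\pi z+\gamma')$, with $\gamma,\gamma'$ real. So $e^{3\pi iz}D(z)$ is a cubic polynomial in $w=e^{2\pi iz}$ with four nonzero coefficients. By Hurwitz's theorem the zeros of $D$ are real, and there are three per unit length, counted with multiplicity.

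If $B_l$ were clock, the ratios of consecutive gaps would tend to $1$. The zeros of $D$ would then be equally spaced, with step $1/3$. The cubic would be a multiple of $w^3-w_0$, a contradiction. ∎

## 3. Proof of Theorem C

**Lemma 3.** Let $z_0\in\mathbb C_+$ and $k\in\mathbb Z$. Choose a frame with $q_k^+(z_0)=i$, and put $\chi=(q_k^+-i)/(q_k^++i)$. Then
$$\int|\chi|^2d\omega_{z_0}\le4\,\mathcal E(z_0).$$
If $k\ge0$, the same bound holds with $\mathcal E_+$ in place of $\mathcal E$.

*Proof.* At a real energy, $Y^{(0)}\mapsto Y^{(k)}$ is given by a matrix in $SL(2,\mathbb R)$. So (9) implies $\varrho(q_k^+,-\overline{q_k^-})=R$ a.e. on $\mathbb R$. With $\tilde\chi=(q_k^--i)/(q_k^-+i)$, this reads
$$|\chi-\overline{\tilde\chi}|=R\,|1-\chi\tilde\chi|\le2R\quad\text{a.e.}$$
Both $\chi$ and $\tilde\chi$ are bounded analytic functions, so $\int\chi\tilde\chi\,d\omega_{z_0}=\chi(z_0)\tilde\chi(z_0)=0$. Hence
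$$\int\big(|\chi|^2+|\tilde\chi|^2\big)d\omega_{z_0}=\int|\chi-\overline{\tilde\chi}|^2d\omega_{z_0}\le4\int R^2d\omega_{z_0}.$$

For the second claim fix $\zeta\in\mathbb C_+$. Define $q_k^-$ instead from the solution with $a_0f_0=1$ and $f_1=-\bar\zeta$. By (5), it is a Herglotz function for every $k\ge0$. Also $\varrho(q_0^+,-\overline{q_0^-})=\varrho(m_+,\zeta)$. Repeat the argument and take the infimum over $\zeta$. ∎

To prove the first assertion of Theorem C, take any sequences $J_l,\xi_l,B_l$ along which the relevant quantity, $\mathcal E(z_{B_l})$ or $\mathcal E_+(z_{B_l})$, tends to $0$. We must show (1) and (2).

Choose frames with $q_{k_l}^+(z_{B_l})=i$. Lemma 3 and the Poisson formula give $q^+_{k_l}(\xi_l+z/d_{B_l})\to i$ locally uniformly. By (F2), the rescaled Hamiltonians based at $k_l$ converge to $I/2$ on $[0,\infty)$. Lemma 1 applies.

In case (ii), $R\le1$ a.e. and $R=0$ a.e. on $E$. So $\mathcal E(\xi+iy)\le\omega_{\xi+iy}(\mathbb R\setminus E)\to0$.

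In case (i), the measure $\eta=\mu/\mu'(\xi)-dx$ satisfies $|\eta|((\xi-y,\xi+y))=o(y)$, by the definition of a Lebesgue point. So the Poisson integral of $|\eta|$ at $z_0=\xi+iy$ tends to $0$. Put
$$\zeta=\operatorname{Re}m_+(z_0)+i\pi\mu'(\xi),\qquad g=\frac{m_+-\zeta}{\pi\mu'(\xi)}.$$
Then $\operatorname{Im}g$ is the Poisson integral of $\eta$, and $\operatorname{Re}g(z_0)=0$. Kolmogorov's weak-type inequality gives $\omega_{z_0}(|g|>\varepsilon)\to0$ for each $\varepsilon>0$. Since $\varrho(m_+,\zeta)\le\min(1,|g|)$, we obtain
$$\mathcal E_+(\xi+iy)\to0\qquad(y\downarrow0).\tag{10}$$
This proves Theorem C. ∎

## 4. Proof of Theorem B

Flatness means that $A_y\,m_+(\xi+yz)\to i$ for some $A_y\in SL(2,\mathbb R)$. If so, this holds for every choice of $A_y$ with $A_y\,m_+(\xi+iy)=i$. Thus (d) implies (a) and (b) at scale $d_{[0,n]}$, by (F2) and Lemma 1. Also (b) implies (a), by the Freud–Levin theorem.

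Taking $A_y$ affine shows that (d) is equivalent to $\operatorname{Im}m_+(\xi+yz)/\operatorname{Im}m_+(\xi+iy)\to1$. This implies (c), by vague convergence of the representing measures.

Conversely, assume (c) and put $V(y)=\mu((\xi-y,\xi+y))$. Then $V(2y)\le3V(y)$ for small $y$. As $\mu$ is finite, $V(2^py)\le C3^pV(y)$ for all $p\ge0$ and small $y$. This bounds the tails of the Poisson integrals uniformly. Hence $y\operatorname{Im}m_+(\xi+yz)/V(y)\to\pi/2$, which gives (d).

It remains to prove that (a) implies (d).

### Two lemmas

**Lemma 4.** Let $F_l$ be real rational Herglotz functions. Write $F_l=-\cot\phi_l$ on $\mathbb R$, with $\phi_l$ continuous and increasing. Suppose the $\phi_l$ are locally uniformly bounded. Then, along a subsequence, $\phi_l\to\phi$ pointwise and $F_l\to F\in\mathcal N$. Moreover:

1. $F(x+i0)=-\cot\phi(x)$ a.e.;
2. every jump of $\phi$ is a multiple of $\pi$;
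3. if $F$ is Herglotz, then $\phi$ is strictly increasing.

*Proof.* Use Helly's and Montel's theorems. The function $(F_l-i)/(F_l+i)$ is the Poisson integral of $e^{2i\phi_l}$. By bounded convergence, $(F-i)/(F+i)$ is the Poisson integral of $e^{2i\phi}$. This gives 1.

If $e^{2i\phi}$ had a jump, this bounded analytic function would have different limits along different rays at that point. That contradicts Lindelöf's theorem, and gives 2. If $\phi$ is constant on an interval, the function is a unimodular constant. This gives 3. ∎

**Lemma 5.** Let $k+2\le n\le n'$ and $z=\xi+iy\in\mathbb C_+$. Let $m$ and $m'$ be the $(k+1,k+1)$ entries of $(J_{[k,n]}-z)^{-1}$ and $(J_{[k,n']}-z)^{-1}$. Then
$$\varrho(m,m')\le\frac1{2\pi y\,d_{[k,n]}(\xi)}.$$

*Proof.* Let $f,h$ be the solutions at $z$ with $a_kf_k=a_kh_k=1$ and $f_{n+1}=h_{n'+1}=0$. Then $f_{k+1}=-m$ and $h_{k+1}=-m'$, so $f_rh_s-f_sh_r=(m-m')P_{rs}(z)$.

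On the block $[k,n]$ we have $\|f\|^2=\operatorname{Im}m/y$ and $\|h\|^2\le\operatorname{Im}m'/y$. Since $P_{rs}$ has only real zeros, $|P_{rs}(z)|\ge|P_{rs}(\xi)|$. Lagrange's identity gives
$$\frac{\operatorname{Im}m\,\operatorname{Im}m'}{y^2}\ge\sum_{k<r<s\le n}|f_rh_s-f_sh_r|^2\ge|m-m'|^2\pi^2d_{[k,n]}^2.$$
Finally, $|m-\overline{m'}|^2\ge4\operatorname{Im}m\operatorname{Im}m'$. ∎

### Setup

Assume (a), with scale $\tau_n\to\infty$. Put $Z_n^\sigma=\sigma(\operatorname{spec}J_{[0,n]}-\xi)$. A *lattice of density $r$* is a set $\alpha+r^{-1}\mathbb Z$. Convergence of sets means vague convergence of their counting measures. Assumption (a) gives:

**(L)** Let $n_l\to\infty$ and $\tau_{n_l}/\sigma_l\to r$. If $0<r<\infty$, a subsequence of $Z_{n_l}^{\sigma_l}$ converges to a lattice of density $r$. If $r=0$, every bounded interval eventually contains at most one point of $Z_{n_l}^{\sigma_l}$. If $r=\infty$, the number of points in $[-1,1]$ tends to infinity.

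By (L) and the interlacing of eigenvalues, $\tau_{n+1}/\tau_n\to1$. Therefore $N(\sigma)=\min\{n\ge1:\tau_n\ge\sigma\}$ is nondecreasing, tends to infinity, and satisfies $\tau_{N(\sigma)}\sim\sigma$. Also $N(s\sigma)-N(\sigma)\to\infty$ for each $s>1$.

### Step 1: for each $s>1$, $d_{[N(\sigma),N(s\sigma)]}=O(\sigma)$

Suppose that $d_{[N(\sigma_l),N(s\sigma_l)]}/\sigma_l\to\infty$ for some $\sigma_l\to\infty$. Put $k=N(\sigma_l)$, $n^1=N(s\sigma_l)$ and $n^2=N(\sqrt2s\sigma_l)$.

At energy $\xi+z/\sigma_l$, let $F_l(z)=-Y^{(k)}_1/Y^{(k)}_2$ for the solution with $f_0=0$. For $p=1,2$, let $g_l^p(z)=Y^{(k)}_1/Y^{(k)}_2$ for the solution with $f_{n^p+1}=0$. These are real rational Herglotz functions. Choose the frame so that $g_l^1(i)=i$.

Write $F_l=-\cot\phi_l$ and $g_l^p=-\cot\gamma_l^p$, with all three phases in $[0,\pi)$ at $x=0$. Then
$$Z_{n^p}^{\sigma_l}=\{x:\phi_l(x)+\gamma_l^p(x)\in\pi\mathbb Z\}.$$
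Along a subsequence these sets converge to lattices $\Lambda^1,\Lambda^2$ of densities $s$ and $\sqrt2s$. The two lattices share at most one point.

In particular the phases are locally uniformly bounded. Lemma 4 gives limits $\phi$, $\gamma^p$ and $g^p$. The function $\phi$ is unbounded, because $Z_k^{\sigma_l}$ is a level set of $F_l$ and (L) applies to it.

By Lemma 5, $g^1=g^2$ on the imaginary axis, and hence everywhere. Also $g^1(i)=i$. So $\gamma^1-\gamma^2\in\pi\mathbb Z$ a.e., and each $\Phi^p=\phi+\gamma^p$ is strictly increasing. Thus a.e. $x$ is *good*, meaning that
$$x\notin\Lambda^1\cup\Lambda^2,\qquad\Phi^p(x)\notin\pi\mathbb Z,\qquad\Phi^1(x)-\Phi^2(x)\in\pi\mathbb Z.$$

For an interval with good endpoints, let $\Delta$ denote the increment over it, and let $\#^p$ be the number of points of $\Lambda^p$ in it. Passing to the limit gives $\#^p=\Delta\lfloor\Phi^p/\pi\rfloor$. Hence
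$$\Delta\gamma^1-\Delta\gamma^2=\pi(\#^1-\#^2).$$
So $\gamma^1$ jumps by at least $\pi$ at each point of $\Lambda^1\setminus\Lambda^2$. On every interval with good endpoints we therefore have $\Delta\gamma^1\ge\pi(\#^1-1)$, while $\Delta\Phi^1\le\pi(\#^1+1)$. Thus $\Delta\phi\le2\pi$. This contradicts the unboundedness of $\phi$.

### Step 2: the Gram matrices between two scales

Write $G(\sigma,\sigma')=G_{[N(\sigma),N(\sigma')]}$ and $G_\sigma=G(\sigma,2\sigma)$. For symmetric $X$ and $G>0$ put $\|X\|_G=\sup_{v\ne0}|v^TXv|/v^TGv$. Write $X\simeq G$ if $\|X-G\|_G\to0$. These notions do not depend on the frame. We claim that for each $s>1$, as $\sigma\to\infty$,
$$G(\sigma,s\sigma)\simeq(s-1)G_\sigma,\qquad\det G_\sigma\sim\pi^2\sigma^2.\tag{11}$$
It suffices to prove this along a subsequence of an arbitrary sequence $\sigma_l\to\infty$.

**The limit system.** Fix $s_1>\max(2,s)$. Put $k_l=N(\sigma_l)$ and $n_l=N(s_1\sigma_l)$. Choose the frame so that $G_{[k_l,n_l]}$ is a scalar matrix, and let $H_l$ be the rescaled Hamiltonian at scale $\sigma_l$ based at $k_l$. The block occupies $[0,T_l]$, where $T_l=2\pi d_{[k_l,n_l]}/\sigma_l$. This is bounded by Step 1.

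For the solution with $f_0=0$, let $\varphi_l(t,x)$ be the Prüfer angle, with $\varphi_l(0,0)\in[0,\pi)$. Let $F_l(t,z)=-Y_1(t,z)/Y_2(t,z)$. Let $\theta_{l,j}\in[0,\pi)$ be the direction of $\Omega u_j$. By (8),
$$Z_{j-1}^{\sigma_l}=\{x:\varphi_l(t,x)\in\theta_{l,j}+\pi\mathbb Z\}\qquad\text{for }t\in[t_{j-1},t_j].\tag{12}$$

Apply (12) at $t=0$, together with (L), Lemma 4 and (F1). Along a subsequence,
$$T_l\to T,\qquad H_l\rightharpoonup H,\qquad\varphi_l(t,x)\to\varphi(t,x),\qquad F_l(t,\cdot)\to F(t,\cdot).$$
For each $x$, the convergence of $\varphi_l$ is locally uniform in $t\ge0$. The limit $\varphi$ is a Prüfer angle for $H$, and $\varphi(0,x)=\pi x+O(1)$. By (F3),
$$\varphi(t,x)=\pi\nu(t)x+o(|x|),\qquad\nu(t)=1+\frac1\pi\int_0^t\sqrt{\det H}.\tag{13}$$

If $\nu(t)>1$, then $\varphi(t,\cdot)$ is strictly increasing. Indeed, $\varphi(0,\cdot)$ is nondecreasing and the Prüfer flow preserves order. For a fixed initial angle, the $x$-derivative of the angle is $|Y(t)|^{-2}\int_0^tY^THY$. If this vanished, $Y$ would be a constant vector in the kernel of $\int_0^tH$. But that matrix is invertible when $\nu(t)>1$.

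**Limit lattices.** A *sample at $t\in[0,T]$* is a choice, along a subsequence, of indices $k_l<j_l\le n_l+1$ and of points of $[t_{j_l-1},t_{j_l}]$ tending to $t$. Count the points in large intervals using (12) and (13), and compare with (L). This shows that every sample satisfies
$$\tau_{j_l-1}/\sigma_l\to\nu(t).\tag{14}$$
In particular $\nu(T)=s_1$.

Along a further subsequence, $\theta_{l,j_l}\to\theta$, and $Z^{\sigma_l}_{j_l-1}$ tends to a lattice $\Lambda$ of density $\nu(t)$. If $\nu(t)>1$, the pair $(\theta,\Lambda)$ has the following property.

**(†)** For $x\notin\Lambda$ we have $\varphi(t,x)\notin\theta+\pi\mathbb Z$. For $x<x'$ outside $\Lambda$, the sets $\Lambda\cap(x,x')$ and $(\theta+\pi\mathbb Z)\cap(\varphi(t,x),\varphi(t,x'))$ have the same number of points.

To see this, suppose $\varphi(t,x)\in\theta+\pi\mathbb Z$. By strict monotonicity and (12), each neighbourhood of $x$ eventually meets $Z^{\sigma_l}_{j_l-1}$, so $x\in\Lambda$. The count then follows by passing to the limit in (12).

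**There is at most one jump.** By Lemma 4, the jumps of $\varphi(0,\cdot)$ are multiples of $\pi$. The Prüfer flow is continuous and commutes with adding $\pi$. So all the functions $\varphi(t,\cdot)$ have the same jumps.

By (†), a jump point lies in every lattice obtained from a time with $\nu(t)>1$. Since $\nu$ takes all values in $(1,s_1]$, two of these lattices have incommensurable densities. Hence there is at most one jump point.

**Two lattices at one time.** Since $\nu(T)=s_1$, there is a Lebesgue point $t\in(0,T)$ of $H$ with $\det H(t)>0$ and $\nu:=\nu(t)>\max(2,s)$.

Let $\theta_l(\cdot)$ equal $\theta_{l,j}$ on the interval of site $j$. For $U=(t-h,t+h)$,
$$\det\Big(\frac1{|U|}\int_UH_l\Big)=\frac1{2|U|^2}\iint_{U^2}\sin^2\big(\theta_l(t')-\theta_l(t'')\big)\,dt'\,dt''.$$
For small $h$, and then large $l$, the left side exceeds $\frac12\det H(t)$. Letting $h\to0$ along a diagonal sequence, we obtain two samples at $t$. They give pairs $(\theta^1,\Lambda^1)$ and $(\theta^2,\Lambda^2)$ satisfying (†), with $\theta^1\not\equiv\theta^2\pmod\pi$.

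By (†), every common point of $\Lambda^1$ and $\Lambda^2$ is a jump point. So the lattices $\Lambda^p=\alpha_p+\nu^{-1}\mathbb Z$ are different, and hence disjoint.

**Identification of $H$.** Apply to $F(t,\cdot)$ an element of $SL(2,\mathbb R)$ sending $-\cot\theta^1$ to $0$ and $-\cot\theta^2$ to $\infty$. By Lemma 4, the result is a Herglotz function $Q$ whose boundary values are a real multiple of
$$\sin(\varphi(t,x)-\theta^1)\big/\sin(\varphi(t,x)-\theta^2).$$
By (†), these change sign exactly at the points of $\Lambda^1\cup\Lambda^2$.

Choose the sign in $Q_0(z)=\pm\sin\pi\nu(z-\alpha_1)/\sin\pi\nu(z-\alpha_2)$ so that $Q_0$ and $Q$ have the same sign a.e. on $\mathbb R$. The function $Q_0$ is a nondegenerate real Möbius image of $\tan\pi\nu z$, so one of $Q_0$ and $1/Q_0$ is Herglotz. A Herglotz function is determined, up to a positive factor, by the boundary values of its argument. Therefore
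$$F(t,z)=A(\tan\pi\nu z)\qquad\text{for some }A\in SL(2,\mathbb R).$$

We now realize $F(t,\cdot)$ in two ways as the left Weyl function, at $t$, of a Hamiltonian on $(-\infty,t]$.

* By (F1), we may take $H$ on $[0,t]$, preceded by the Hamiltonian that (F2) assigns to $F(0,\cdot)$.
* The function $\tan\pi\nu z$ belongs to the Hamiltonian equal to $I/2$ on $[t-2\pi\nu,t]$ and to $\operatorname{diag}(1,0)$ before that. Apply a constant congruence and renormalize the trace. Then $F(t,\cdot)$ belongs to a Hamiltonian equal to a constant $H_*>0$ on $[t-L,t]$, where $L\sqrt{\det H_*}=\pi\nu$.

By the injectivity in (F2), the two Hamiltonians agree. Since $\int_0^t\sqrt{\det H}=\pi(\nu-1)<\pi\nu$, we have $L>t$. So $H=H_*$ a.e. on $[0,t]$.

Finally let $r\in\{2,s\}$. By (14), every limit point $t'$ of $t_{N(r\sigma_l)}$ satisfies $\nu(t')=r<\nu(t)$. Hence $t'=\pi(r-1)/\sqrt{\det H_*}$, and
$$\sigma_l^{-1}G(\sigma_l,r\sigma_l)\to\pi(r-1)\,H_*/\sqrt{\det H_*}.$$
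This proves (11).

### Step 3: summing over scales

Let $\Gamma_\sigma=G_{[0,N(\sigma)]}$ and $\varepsilon(\sigma)=\|\Gamma_\sigma-G_\sigma\|_{G_\sigma}$. By (11) with $s=4$, we have $G_{2\sigma}\simeq2G_\sigma$. Since
$$\Gamma_{2\sigma}-G_{2\sigma}=(\Gamma_\sigma-G_\sigma)+(2G_\sigma-G_{2\sigma}),$$
it follows that $\varepsilon(2\sigma)\le(\tfrac12+o(1))\,\varepsilon(\sigma)+o(1)$.

For large $\sigma$ the function $\varepsilon$ is finite, and it takes finitely many values on bounded intervals. Therefore $\varepsilon(\sigma)\to0$. With (11), this gives $\det\Gamma_\sigma\sim\pi^2\sigma^2$ and $\Gamma_{s\sigma}\simeq s\Gamma_\sigma$, first for $s>1$ and then for all $s>0$.

In the frame where $\Gamma_\sigma$ is scalar, we thus have $\Gamma_{s\sigma}/\sigma\to\pi sI$ for all $s>0$. So the rescaled Hamiltonians at scale $\sigma$, based at $0$, converge to $I/2$ on $[0,\infty)$. By (F2), $q_0^+(\xi+z/\sigma)\to i$ in these frames. Hence $m_+$ is flat at $\xi$, and Theorem B is proved. ∎

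## 5. Proof of Theorem A

**(c) implies (a) and (b).** Let $B_l$ be anchored, and put $\tau_l=d_{B_l}\to\infty$. Choose frames with $q_0^+(\xi+i/\tau_l)=i$. By (9), $q_0^-(\xi+i/\tau_l)\to i$.

Any subsequential limits $g^\pm$ of $q_0^\pm(\xi+z/\tau_l)$ are therefore Herglotz, and $g^+=-\overline{g^-}$ on $\mathbb C_+$. So they are both holomorphic and antiholomorphic, and $g^\pm\equiv i$. By (F2), the rescaled Hamiltonians based at $0$ converge to $I/2$ on $\mathbb R$.

In particular $t_j\to0$ for each fixed $j$. So the intervals occupied by the $B_l$ stay at bounded distance from $0$, and Lemma 1 applies.

**(b) implies (a)** by the Freud–Levin theorem.

**(a) implies (c).** The sequences $[0,n]$ and $[-n,0]$ are anchored. By Theorem B, $m_+$ and $m_-$ are flat at $\xi$, and hence so are $q_0^\pm$. By (9), it therefore suffices to show that $R(\xi+iy)\to0$.

Suppose instead that $R(\xi+i/\sigma_l)\to r\in(0,1]$ for some $\sigma_l\to\infty$. Choose a frame $u$ with $q_0^+(\xi+i/\sigma_l)=i$, and a frame $\tilde u$ with $q_0^-(\xi+i/\sigma_l)=i$. The corresponding vectors are related by $Y=C_l\tilde Y$ with $C_l\in SL(2,\mathbb R)$.

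Rotating the two frames preserves these normalizations. So we may assume $C_l=\operatorname{diag}(\lambda_l,\lambda_l^{-1})$ with $\lambda_l\ge1$. Then (9) gives $R(\xi+i/\sigma_l)=(\lambda_l^2-1)/(\lambda_l^2+1)$. Hence
$$C_l/\lambda_l\to\operatorname{diag}(1,\kappa),\qquad\kappa=\frac{1-r}{1+r}\in[0,1).$$

By flatness, the rescaled Hamiltonians at scale $\sigma_l$, based at $0$, converge to $I/2$ on $[0,\infty)$ in the frame $u$, and on $(-\infty,0]$ in the frame $\tilde u$. So we can choose $n_l\to\infty$ with $t_{n_l}\to4\pi$ in the first frame, and $k_l\to-\infty$ with $t_{k_l}\to-2\pi$ in the second.

The transfer matrices over $[0,n_l]$ and $[k_l,0]$ tend to $e^{2\pi z\Omega}$ and $e^{\pi z\Omega}$. Pass to a subsequence along which the normalized boundary vectors converge. By Lemma 2, the anchored sequence $[k_l,n_l]$ is not clock. This contradicts (a). ∎

**Condition (c) is strictly weaker than (3).** Condition (3) implies (c) by Lindelöf's theorem. For a counterexample to the converse, take $d\mu=\frac12\log(1/|x|)\,dx$ on $[-1,1]$. Extend its Jacobi matrix by $b\equiv0$, $a_0=1$ and $a_{-1-j}=a_j$, so that $-1/m_-=z+m_+$.

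Here $m_+(iy)=iv(y)$ with $v(y)\to\infty$, so (3) fails at $0$. But $m_+$ is flat at $0$ by Theorem B. So $m_+(yz)/v(y)$ and $-1/(v(y)m_-(yz))$ both tend to $i$. By (9), $R\to0$ nontangentially at $0$.

**Corollary.** $J$ is reflectionless on $E$ if and only if, at a.e. $\xi\in E$, every sequence of blocks with $d_{B_l}\to\infty$ is clock.

*Proof.* One direction is Theorem C(ii). Conversely, Theorem A gives $R=0$ a.e. on $E$. The Herglotz function $q_0^++q_0^-$ has nonzero boundary values a.e. So $q_0^+=-\overline{q_0^-}$ is nonreal a.e. on $E$, which is (3). ∎

## 6. Proof of Theorem D

For $\xi\in\Sigma$, normalize $\psi$ by $|W(\bar\psi,\psi)|=2$. Then $u=(\operatorname{Im}\psi,\operatorname{Re}\psi)^T$ is a frame, which we call the *$\psi$-frame*. Up to rotation, it is the only frame with $q_0^+(\xi+i0)=i$. In this frame, $q_k^+(\xi+i0)=i$ for all $k$, and
$$c_B=\frac{\operatorname{tr}G_B}{2\pi}\ge d_B.\tag{15}$$

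**Proof of (a).** Put $L_l=n_l-k_l$. Pass to a subsequence with $L_l/k_l\to0$, $L_l\ge2^l$, $k_1\ge1$ and $k_{l+1}\ge(l+1)n_l$. Let $X_l=\{k_l+1,\dots,k_l+\lfloor L_l/3\rfloor\}$. Set
$$\beta_j=\min\{1,\ L_l^{-1/2}\operatorname{dist}(j,\mathbb Z\setminus X_l)\}\quad\text{for }j\in X_l,$$
and $\beta_j=0$ for all other $j$. Define
$$r_j=e^{(-1)^j\beta_j},\qquad a_j=\frac1{r_jr_{j+1}},\qquad b_j=0,\qquad u_j=r_j\Big(\cos\frac{j\pi}2,\ \sin\frac{j\pi}2\Big)^T.$$
Then $u$ is a frame at $\xi=0$. Since $|\log a_j|=|\beta_{j+1}-\beta_j|$, for every $p>1$ we have
$$\sum_j|\log a_j|^p\le C\sum_lL_l^{(1-p)/2}<\infty.$$

The set $\bigcup X_l$ has density zero. So $G_{[0,n]}/n$ and $G_{[-n,0]}/n$ tend to $I/2$. By (F2), $q_0^\pm(iy)\to i$ in this fixed frame, which gives (3). By (15), $c_{[0,n]}\sim n/2\pi$ and $c_{[k,n]}\ge e^{-2}(n-k)/2\pi$.

Now rescale $B_l$ at scale $L_l/6\pi$, and put $S=\operatorname{diag}(e,e^{-1})$. The limit Hamiltonian has two constant pieces, with integrals $\pi S^2$ and $2\pi I$. Its transfer matrix is
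$$e^{2\pi z\Omega}e^{\pi z\Omega S^2}=e^{2\pi z\Omega}S^{-1}e^{\pi z\Omega}S.$$
Along a subsequence, Lemma 2 applies with $\kappa=e^2$. So the original sequence is not clock. ∎

**Proof of (b).** Avila [Av, Theorem 1] constructed an ergodic family of bounded discrete Schrödinger operators and a set $E_0$ of positive measure with two properties. Almost surely, $E_0$ lies in the essential support of the absolutely continuous spectrum. For each energy in $E_0$, almost surely every nontrivial solution is unbounded.

By Kotani theory [Si], almost surely both $m_\pm$ have nonreal boundary values a.e. on $E_0$. Use Fubini's theorem, and reflect the operator if necessary. We obtain one $J$, and a set $E\subset\Sigma$ of positive measure, such that $\psi$ is unbounded on $\mathbb N$ for every $\xi\in E$.

For each $L\ge2$ there is a constant $C_L$ with $d_{[k,k+L]}(\xi)\le C_L$ for all $k$ and all $\xi\in E$. On the other hand, $\sup_{k\ge0}c_{[k,k+L]}(\xi)=\infty$ on $E$. Choose $M_L$ so that
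$$\max_{0\le k\le M_L}c_{[k,k+L]}\ge LC_L$$
outside a subset of $E$ of measure at most $2^{-L}$.

List the blocks $[k,k+L]$, $0\le k\le M_L$, in order of increasing $L$. By (7) and (15), $c_{B_l}\ge d_{B_l}\to\infty$. By the Borel–Cantelli lemma, $\limsup c_{B_l}/d_{B_l}=\infty$ a.e. on $E$. By Theorem C(i), $d_{B_l}(\xi_1^{B_l}-\xi_0^{B_l})\to1$ a.e. on $E$. Removing a null set from $E$ finishes the proof. ∎

**Proof of (c).** For $\xi\in\Sigma$ define the frame-independent quantity
$$\operatorname{osc}_k(\xi,h)=\sup_{0<y\le h}\varrho\big(q_k^+(\xi+iy),\,q_k^+(\xi+i0)\big).$$
We first show that
$$\sup_{k\ge0}\int_E\operatorname{osc}_k(\xi,h)^2\,d\xi\to0\qquad(h\downarrow0).\tag{16}$$

Let $z_0=x_0+ih$, and take $\chi$ from Lemma 3. The triangle inequality gives $\operatorname{osc}_k(\xi,h)\le2\sup_{0<y\le h}|\chi(\xi+iy)|$. By Lemma 3, the function $\chi(z)/(z-\bar z_0)$ has squared $H^2$ norm at most $4\pi\mathcal E_+(z_0)/h$. The maximal theorem therefore gives, with an absolute constant $C$,
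$$\int_{\Sigma\cap(x_0-h,\,x_0+h)}\operatorname{osc}_k(\xi,h)^2\,d\xi\le Ch\,\mathcal E_+(x_0+ih).$$
Integrate over $x_0\in E$ and divide by $h$:
$$\int_E\operatorname{osc}_k(\xi,h)^2\,\frac{|E\cap(\xi-h,\xi+h)|}h\,d\xi\le C\int_E\mathcal E_+(x_0+ih)\,dx_0.$$
The right side tends to $0$, by (10) and bounded convergence. The fraction on the left tends to $2$ a.e. on $E$, and $\operatorname{osc}_k\le1$. This proves (16).

Next fix $j$ and $\varepsilon>0$. There is $\delta>0$ such that, for all $\xi\in\Sigma$ and all $B=[k,n]$,
$$\operatorname{osc}_k(\xi,1/c_B)<\delta\quad\Longrightarrow\quad|c_B(\xi_{j+1}^B-\xi_j^B)-1|<\varepsilon.\tag{17}$$
Indeed, take any sequence along which $\operatorname{osc}_k(\xi,1/c_B)\to0$, and use the $\psi$-frames. Then $q_k^+(\xi+z/c_B)\to i$ for $z\in i(0,1]$, and hence locally uniformly on $\mathbb C_+$. By (F2), the rescaled Hamiltonians based at $k$ tend to $I/2$ on $[0,\infty)$. By (15), each block occupies exactly $[0,2\pi]$. So Lemma 1 applies.

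For any $h>0$, the set of $\xi\in E$ where the conclusion of (17) fails for $B_l$ is thus contained in
$$\{\xi\in E:\ c_{B_l}(\xi)<1/h\}\ \cup\ \{\xi\in E:\ \operatorname{osc}_{k_l}(\xi,h)\ge\delta\}.$$
Let $l\to\infty$, and then let $h\downarrow0$ using (16). The measure of this set tends to $0$. ∎
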